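\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{claim}{Claim}

\begin{document}

\title[Unstable classification of $4$-manifolds]{Unstable classification of $4$-manifolds with $3$-manifold fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify closed topological $4$-manifolds up to $s$-cobordism when the fundamental group is a torsion-free $3$-manifold group: the quadratic $2$-type and the Kirby--Siebenmann invariant are complete invariants. For oriented $4$-manifolds over the group of a closed, oriented, aspherical $3$-manifold, one stabilisation with $S^2\times S^2$ allows the $k$-invariant to be replaced by the $w_2$-type. Without stabilisation, infinitely many homotopy types can share their $w_2$-type and equivariant intersection form. When such a group is solvable, for example $\Z^3$, we list all oriented homeomorphism types.
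\end{abstract}

\maketitle

\section{Introduction}

Closed $4$-manifolds $M$ and $M'$ are \emph{$s$-cobordant} if together they bound a compact $5$-manifold $W$ for which both inclusions
\[ M\hookrightarrow W\hookleftarrow M' \]
are simple homotopy equivalences. If the fundamental group is good, for instance solvable, then $W$ is a product \cite[Theorem~7.1A]{FQ}. For any group, $M$ and $M'$ become homeomorphic after adding copies of $S^2\times S^2$, and diffeomorphic if $W$ is smooth \cite[Theorem~3.4]{KPR}.

This paper concerns $4$-manifolds whose fundamental group is a torsion-free $3$-manifold group. We classify them up to $s$-cobordism, with no stabilisation.

Our starting point is a theorem of D.~Kasprowski, M.~Land, M.~Powell and P.~Teichner \cite[Theorems~1.5 and~9.1]{KLPT}. Over the group of a closed, oriented, aspherical $3$-manifold, they showed that the $w_2$-type and the stable equivariant intersection form determine the stable diffeomorphism class. I.~Hambleton and A.~Hildum \cite{HH} extended this to certain spin manifolds over other $3$-dimensional groups. For the groups of \cite{KLPT}, Hambleton \cite[Theorem~B]{Ham} showed that stably homeomorphic spin manifolds with isometric oriented quadratic $2$-types become $s$-cobordant after $2d$ stabilisations, where $d$ is the number of generators of the group.

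The closest earlier work is by J.~Hillman, Kasprowski, Powell and A.~Ray \cite[Theorems~1.4 and~12.6]{HKPR}. For a torsion-free $3$-manifold group $\pi$, they proved that the quadratic $2$-type determines the homotopy type. They also proved that at most $2^{\beta_3}$ $s$-cobordism classes share a homotopy type and a Kirby--Siebenmann invariant, where $\beta_3=\dim H_3(\pi;\Z/2)$. For solvable $\pi$ this leaves up to two homeomorphism classes. Related classifications were given in \cite{HKT} for $2$-dimensional groups, and in \cite{KL} for manifolds of degree one over an aspherical $4$-dimensional Poincar\'e complex.

\subsection*{Conventions}
Manifolds are topological and connected unless we say otherwise. They are based and locally oriented, and equivalences preserve the local orientation. A \emph{$3$-manifold group} is the fundamental group of a closed $3$-manifold. As in \cite{KLPT}, it is a \emph{COAT group} if the $3$-manifold can be taken to be oriented and aspherical. We write $\Lambda=\Z\pi$, with augmentation $\eps$ and augmentation ideal $I$. The hyperbolic plane is denoted by $H$, and its standard basis by $e,f$.

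\subsection{Classification up to $s$-cobordism}

The \emph{quadratic $2$-type} $Q(M)$ consists of $\pi_1(M)$ with its orientation character, the module $\pi_2(M)$, the $k$-invariant $k_M\in H^3(\pi_1(M);\pi_2(M))$, and the equivariant intersection form $\lambda_M$.

\begin{theorem}\label{thm:main}
Let $M$ and $M'$ be closed $4$-manifolds, not necessarily orientable, whose fundamental group is a torsion-free $3$-manifold group $\pi$. Then $M$ and $M'$ are $s$-cobordant if and only if
\[ Q(M)\cong Q(M')\quad\text{and}\quad \ks(M)=\ks(M'). \]
In this case every isomorphism $Q(M)\cong Q(M')$ is induced by an $s$-cobordism, and by a homeomorphism if $\pi$ is solvable.
\end{theorem}

Thus the bound $2^{\beta_3}$ is replaced by $1$. The homotopy theoretic half of Theorem~\ref{thm:main} is the result of \cite{HKPR}. The other half holds for a much larger class of groups.

\begin{theorem}\label{thm:rigid}
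Let $\pi$ have cohomological dimension at most $4$ and satisfy the Farrell--Jones conjectures in $K$- and $L$-theory. Let $f\colon M'\to M$ be a homotopy equivalence of closed $4$-manifolds with fundamental group $\pi$. Suppose that $\ks(M')=\ks(M)$, which is automatic if $\wt M$ is spin. Then there is an $s$-cobordism between $M'$ and $M$ that induces the same isomorphisms as $f$ on $\pi_1$ and $\pi_2$.
\end{theorem}

The difficulty, isolated in \cite{Ham}, is the part of $L_5(\Z\pi)$ that comes from $H_3(\pi;\Z/2)$. In general it is not realised by normal maps to $M\times[0,1]$ relative to the boundary. We show that it is realised by normal bordisms from the identity to Novikov pinch maps. The relevant pinch maps use spheres that are null homologous modulo $2$, so their normal invariants are trivial.

\subsection{The unstable $HAN_1$-type}

For oriented $M$, let $w_M=\infty$ if $\wt M$ is not spin. Otherwise let $w_M\in H^2(\pi_1(M);\Z/2)$ be the class that pulls back to $w_2(M)$. The invariant used in \cite{KLPT} is the stable isomorphism class of
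\[ HAN_1(M)=(\pi_1(M),w_M,\pi_2(M),\lambda_M), \]
which does not include $k_M$. One would like to delete the word ``stable'' from that classification. This can be done once a single hyperbolic plane is present.

\begin{theorem}\label{thm:han}
Let $M$ and $M'$ be closed oriented $4$-manifolds with COAT fundamental group.
\begin{enumerate}
\item Suppose that $H$ is an orthogonal summand of $\lambda_M$. Then $M$ and $M'$ are $s$-cobordant if and only if $HAN_1(M)\cong HAN_1(M')$ and $\ks(M)=\ks(M')$.
\item Suppose that $M$ and $M'$ are smooth and that $M$ has a smooth $S^2\times S^2$ summand. Then they are smoothly $s$-cobordant if and only if $HAN_1(M)\cong HAN_1(M')$.
\end{enumerate}
\end{theorem}

The hypothesis in (1) cannot be removed, and the $k$-invariant in Theorem~\ref{thm:main} cannot be replaced by the $w_2$-type.

\begin{theorem}\label{thm:examples}
There is a COAT group $\pi$ and an infinite family of closed spin $4$-manifolds with fundamental group $\pi$ and $\ks=0$ that have isomorphic $HAN_1$-types, but are pairwise not homotopy equivalent, even after forgetting orientations.
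\end{theorem}

By Theorem~\ref{thm:han}, all of them become $s$-cobordant after one stabilisation. Smooth pairs with finite fundamental group that are distinguished by their $k$-invariants were found by Hambleton and J.~Nicholson \cite{HN}. T.~Hofmann and Nicholson \cite{HoN} constructed an infinite stably diffeomorphic family over $(\Z/4)^4*\Z$, distinguished by the module $\pi_2$.

\subsection{Homeomorphism types for solvable groups}

Let $\pi$ be a COAT group. A \emph{marked form} $(N,\lambda,v)$ is a nonsingular hermitian form $\lambda$ on a finitely generated stably free $\Lambda$-module $N$, together with an element $v\in N$ whose image in the lattice $N/IN$ is primitive and isotropic. Put
\[ \kappa=\eps\lambda(-,v)\colon N\twoheadrightarrow\Z,\qquad A=\ker\kappa . \]
Poincar\'e duality identifies $H^3(\pi;A)$ with $A/IA$. So a marked form gives an abstract quadratic $2$-type $(\pi,A,[v],\lambda|_A)$.

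\begin{theorem}\label{thm:realise}
Let $\pi$ be a solvable COAT group. The quadratic $2$-types of closed oriented $4$-manifolds with fundamental group $\pi$ are exactly those given by marked forms. If $\eps\lambda(x,x)$ is even for all $x\in A$, then the quadratic $2$-type belongs to exactly one homeomorphism class. Otherwise it belongs to exactly two, distinguished by $\ks$.
\end{theorem}

\subsection{Concluding remarks}

Theorem~\ref{thm:main} fails in the presence of torsion. Teichner \cite{Tei} found homotopy equivalent manifolds with group $\Z/2*\Z/2$ and $\ks=0$ that are not stably homeomorphic.

We do not know whether $s$-cobordism can be improved to homeomorphism in Theorem~\ref{thm:main} for non-solvable groups. According to two recent preprints, which we do not use, groups containing a nonabelian free group are not good \cite{OA1}, and this improvement is false in the generality of Theorem~\ref{thm:rigid} \cite{OA2}. We also do not know whether the manifolds of Theorem~\ref{thm:examples} are smoothable, or whether Theorem~\ref{thm:main} holds for smooth $s$-cobordism without a stabilisation.

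\subsection*{Organisation of the paper}
Section~\ref{sec:pinch} proves Theorems~\ref{thm:rigid} and~\ref{thm:main}. Section~\ref{sec:k} compares the $k$-invariant with the intersection form and proves Theorem~\ref{thm:han}. Theorem~\ref{thm:realise} is proved in Section~\ref{sec:realise}, and the examples for Theorem~\ref{thm:examples} are built in Section~\ref{sec:examples}.

\section{$s$-cobordism classification from pinch maps}\label{sec:pinch}

\subsection{Input from surgery theory}

Let $M$ be a closed $4$-manifold with fundamental group $\pi$, and regard the classifying map $c\colon M\to B\pi$ as an inclusion. Write $h_*$ for homology with coefficients in the $1$-connective quadratic $L$-spectrum of $\Z$. The first nonzero homotopy group of this spectrum is $\Z/2$, in degree $2$. Write $L_n(G)=L^h_n(\Z G)$, and let $\cA$ denote assembly. Both $h_*$ and the $L$-groups are twisted by the orientation character, which we suppress.

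We need the following standard facts; see \cite{Wall}, \cite[\S\S15--18 and Appendix~A]{Ran}, and \cite{KT} for dimension four. Neither involves performing surgery on a $4$-manifold.

\begin{enumerate}
\item[(S1)] Let $U$ be a compact $n$-manifold, $n\in\{4,5\}$, with $\partial U=\partial_0U\cup\partial_1U$. Degree one normal maps to $U$ that are homeomorphisms over $\partial_0U$ are classified up to normal bordism by
\[ [U/\partial_0U,G/TOP]\cong h_n(U,\partial_1U). \]
Restriction to $\partial_1U$ corresponds to the boundary map. If $\partial_1U=\emptyset$, extension by the identity over a larger $n$-manifold corresponds to the map induced by inclusion.
\item[(S2)] The surgery obstruction of such a map in $L_n(\pi_1(\partial_1U)\to\pi_1(U))$ is the image of its class under $\cA$. Assembly is natural for maps of pairs and commutes with the long exact sequences of a pair.
\end{enumerate}

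\begin{definition}[\cite{HKT}]
The group $\pi$, with its orientation character, has \emph{property (W-AA)} if $\Wh(\pi)=0$ and $\cA\colon h_n(B\pi)\to L_n(\pi)$ is injective for $n=4$ and surjective for $n=5$.
\end{definition}

The groups in Theorem~\ref{thm:rigid} have this property for every orientation character \cite[Lemma~2.3]{KL}, and we use nothing else about them. They include free groups and torsion-free $3$-manifold groups \cite{BFL}.

\begin{lemma}\label{lem:rel}
We have $h_4(B\pi,M)=0$ and $h_5(B\pi,M)\cong\pi_2(M)\otimes_\Lambda\Z/2$. The composite
\[ h_5(B\pi,M)\xrightarrow{\partial}h_4(M)\to H_2(M;\Z/2) \]
sends $\alpha\otimes1$ to the homology class of $\alpha$.
\end{lemma}

\begin{proof}
The pair $(B\pi,M)$ is $2$-connected, so the Atiyah--Hirzebruch spectral sequence gives $h_4(B\pi,M)=0$ and $h_5(B\pi,M)=H_3(B\pi,M;\Z/2)$. Now apply the relative Hurewicz theorem and $\pi_3(B\pi,M)\cong\pi_2(M)$.
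\end{proof}

\subsection{Pinch maps}

For $\alpha\in\pi_2(M)$, the \emph{pinch map}
\[ \varphi_\alpha\colon M\to M\vee S^4\xrightarrow{\id\vee\eta^2}M\vee S^2\xrightarrow{(\id,\alpha)}M \]
is a homotopy equivalence that induces the identity on $\pi_1$ and $\pi_2$. We use the formula of Cochran and Habegger \cite[Theorem~5.1]{CH}, in the form of \cite[Theorem~18]{KT} and \cite[Lemma~3.3]{KL}.

\begin{enumerate}
\item[(S3)] If $w_2(\alpha)=0$, then the normal invariant of $\varphi_\alpha$ maps to the class of $\alpha$ in $H_2(M;\Z/2)$.
\end{enumerate}

We need a local version. The complement of a point in $M$ is smoothable \cite[Section~8.2]{FQ}, so we may represent $\alpha$ by a generic immersion. Let $V\subset M$ be a regular neighbourhood of its image. Then $V\simeq S^2\vee\bigvee S^1$, with $\alpha$ the first summand, and $F=\pi_1(V)$ is free. Pinching inside $V$ gives a homotopy equivalence $\varphi_V\colon V\to V$ that is the identity on $\partial V$. Its extension by the identity is $\varphi_\alpha$. Put
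\[ V^+=V\cup_\alpha D^3\simeq BF, \]
and let $a$ be the generator of $h_5(V^+,V)\cong\Z/2$. The natural map $(V^+,V)\to(B\pi,M)$ sends $a$ to $\alpha\otimes1$.

\begin{lemma}\label{lem:local}
Suppose that $w_2(\alpha)=0$. Then the normal invariant of $\varphi_V$ is $\partial a\in h_4(V)$. Consequently that of $\varphi_\alpha$ is $\partial(\alpha\otimes1)\in h_4(M)$.
\end{lemma}

\begin{proof}
The surgery obstruction of $\varphi_V$ vanishes, and $F$ has property (W-AA). So its normal invariant lies in the kernel of $h_4(V)\to h_4(V^+)$, which is generated by $\partial a$. It remains to see that it is nonzero. Extend $\varphi_V$ by the identity over the double $DV$. Since $V$ is a retract of $DV$, the class of $\alpha$ in $H_2(DV;\Z/2)$ is nonzero. By (S3), the extension has nonzero normal invariant, and so by (S1) does $\varphi_V$.
\end{proof}

The next proposition is the main new step. It holds for every group $\pi$.

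\begin{prop}\label{prop:key}
For every $z\in h_5(B\pi)$ there are a class $\alpha\in\pi_2(M)$ and a normal bordism from $\id_M$ to $\varphi_\alpha$ with surgery obstruction $\cA(z)\in L_5(\pi)$.
\end{prop}

\begin{proof}
Let $\alpha\otimes1$ be the image of $z$ in $h_5(B\pi,M)$. Then $\partial(\alpha\otimes1)=0$. By Lemma~\ref{lem:rel}, $\alpha$ vanishes in $H_2(M;\Z/2)$, so $w_2(\alpha)=0$.

Form $V$ and $V^+$ as above, let $M^+=M\cup_VV^+$, and extend $c$ over $M^+$. By excision we may regard $a$ as an element of $h_5(M^+,M)$. Its boundary in $h_4(M)$ is $\partial(\alpha\otimes1)=0$, so it lifts to some $z^+\in h_5(M^+)$. The difference $z-c_*z^+$ vanishes in $h_5(B\pi,M)$. After changing $z^+$ by a class from $h_5(M)$, we therefore have $c_*z^+=z$. Let $x$ be the image of $z^+$ in $h_5(M^+,V^+)\cong h_5(M,V)$.

\begin{claim}
We have $\partial x=\partial a$ in $h_4(V)$, and $\cA(x)$ is the image of $\cA(z)$ in $L_5(F\to\pi)$.
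\end{claim}

Up to sign, both $\partial x$ and $\partial a$ are the Mayer--Vietoris boundary of $z^+$ for the decomposition $M^+=M\cup_VV^+$. The sign is irrelevant since $2a=0$. For the second assertion, the inclusion $(M,V)\to(M^+,V^+)$ is an isomorphism on both fundamental groups. By naturality, $\cA(x)$ is the image of $\cA(z^+)=\cA(z)$. This proves the claim.

Now apply (S1) to $U=M\times[0,1]$ with $\partial_1U=V\times\{1\}$. The class $x$ gives a normal map $G$ to $U$ that is a homeomorphism over the rest of the boundary. By the claim and Lemma~\ref{lem:local}, its restriction over $V\times\{1\}$ is normally bordant, relative to the boundary, to $\varphi_V$. After attaching such a bordism, we may assume that the restriction equals $\varphi_V$. Then $G$ is a normal bordism from $\id_M$ to $\varphi_\alpha$.

Let $\theta(G)\in L_5(\pi)$ be its surgery obstruction. The image of $\theta(G)$ in $L_5(F\to\pi)$ is the relative obstruction of $G$, which is $\cA(x)$ by (S2). By the claim and exactness, $\theta(G)-\cA(z)$ comes from $L_5(F)$. The map $h_5(V)\to L_5(F)$ is onto, because $F$ has property (W-AA) and $V\to BF$ has a homotopy section. Hence $\theta(G)-\cA(z)=\cA(z')$ for some $z'\in h_5(M)$. Represent $-z'$ by a normal map to $M\times[0,1]$ that is a homeomorphism over the whole boundary, and stack it onto the identity end of $G$. The result has obstruction $\cA(z)$.
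\end{proof}

\subsection{Construction of $s$-cobordisms}

The first two paragraphs of the next proof follow \cite[Section~3]{KL}.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The surgery obstruction of $f$ is zero. By (W-AA) and Lemma~\ref{lem:rel}, its normal invariant is $\partial(\beta\otimes1)$ for some $\beta\in\pi_2(M)$.

Suppose that $w_2(\beta)\neq0$. A homotopy equivalence $g\colon{*\CP^2}\to\CP^2$ from the Chern manifold has normal invariant $\partial([\CP^1]\otimes1)$. So $f\#g$ has normal invariant $\partial((\beta+[\CP^1])\otimes1)$, and $w_2$ vanishes on $\beta+[\CP^1]$. By Lemma~\ref{lem:local}, $f\#g$ is normally bordant to a self-equivalence of $M\#\CP^2$. Since $\ks$ is additive and bordism invariant, we get $\ks(M')+1=\ks(M)$. Thus $w_2(\beta)=0$ if the Kirby--Siebenmann invariants agree, and of course also if $\wt M$ is spin.

By Lemma~\ref{lem:local}, $f'=\varphi_\beta^{-1}\circ f$ is normally bordant to $\id_M$. By (W-AA), the obstruction of a normal bordism from $\id_M$ to $f'$ is $\cA(z)$ for some $z\in h_5(B\pi)$. Proposition~\ref{prop:key} gives a normal bordism from $\id_M$ to some $\varphi_\alpha$ with the same obstruction. Glueing the two along their identity ends gives a normal bordism from $\varphi_\alpha$ to $f'$ with obstruction zero. Since $\Wh(\pi)=0$, five-dimensional surgery relative to the boundary turns it into an $s$-cobordism. The induced homotopy equivalence $M'\to M$ is $\varphi_\alpha^{-1}\varphi_\beta^{-1}f$, which agrees with $f$ on $\pi_1$ and $\pi_2$.
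\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An $s$-cobordism preserves $Q$ and $\ks$. Conversely, for a torsion-free $3$-manifold group and any orientation character, every isomorphism of quadratic $2$-types is induced by a homotopy equivalence \cite[Theorem~1.4]{HKPR}. Apply Theorem~\ref{thm:rigid}, and the $s$-cobordism theorem if $\pi$ is solvable.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $M$ and $M'$ be closed, smooth, oriented $4$-manifolds that are topologically $s$-cobordant. If $M$ has a smooth $S^2\times S^2$ summand, then they are smoothly $s$-cobordant.
\end{lemma}

\begin{proof}
The only obstruction to smoothing an $s$-cobordism $W$ relative to its boundary lies in $H^4(W,\partial W;\Z/2)\cong H_1(M;\Z/2)$ \cite{KS}. It is additive under stacking. D.~Galvin \cite[Theorem~1.1]{Gal} constructs, for each element of this group, an orientation preserving self-homeomorphism of $M$ whose mapping cylinder has that obstruction. Attach a suitable such cylinder to $W$.
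\end{proof}

In particular, homotopy equivalent smooth oriented manifolds as in Theorem~\ref{thm:rigid} are smoothly $s$-cobordant after one stabilisation; compare \cite[Theorem~A]{Ham}.

\section{Intersection forms and $k$-invariants}\label{sec:k}

From now on $X$ is a closed oriented aspherical $3$-manifold, $\pi=\pi_1(X)$, and all $4$-manifolds are oriented. Recall that $H^i(\pi;\Lambda)$ is $\Z$ for $i=3$ and zero otherwise.

Forms are linear in the first variable, and the \emph{norm} of $x$ is $\lambda(x,x)$. A nonsingular form is \emph{even} if $\eps\lambda(x,x)$ is always even, and \emph{odd} otherwise. A character $\xi\colon\pi\to\{\pm1\}$ extends to a ring map $\Lambda\to\Z$. We write $N_\xi$ and $x_\xi$ for the resulting lattice and vector, so that $N_\eps=N/IN$. For $b\in I$, let $[b]$ be its class in $I/I^2=H_1(\pi;\Z)$, and put $[g]=[g-1]$ for $g\in\pi$.

\subsection{The marked form of a $4$-manifold}

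If $N$ is finitely generated projective and $N/A\cong\Z$, then $N^*\cong A^*$, because $\Hom_\Lambda(\Z,\Lambda)=\Ext^1_\Lambda(\Z,\Lambda)=0$. Hence $N=A^{**}$, and forms on $A$ and isometries between them extend uniquely to $N$.

Let $\lambda_\sigma$, for $\sigma\in\{0,1\}$, be the restriction of $\left(\begin{smallmatrix}\sigma&1\\1&0\end{smallmatrix}\right)$ to $I\oplus\Lambda$. By \cite[Theorem~9.7]{KLPT}, the intersection form of a closed $4$-manifold with group $\pi$ is stably the sum of some $\lambda_\sigma$ and a nonsingular form on a free module. Here and below, ``stably'' means after adding copies of $H$.

\begin{lemma}\label{lem:marked}
Let $M$ be a closed $4$-manifold with group $\pi$, and let $v\in\pi_2(M)$ represent $k_M$. Then $\lambda_M$ extends to a form $\lambda$ on $N=\pi_2(M)^{**}$, and $(N,\lambda,v)$ is a marked form that gives $Q(M)$.
\end{lemma}

\begin{proof}
By the preceding remarks, $N$ is stably free, it contains $\pi_2(M)$, and $\lambda$ is nonsingular. The Serre spectral sequence of $\wt M\to M\to B\pi$ gives an exact sequence
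\[ H^2(M;\Lambda)\to\pi_2(M)^*\to H^3(\pi;\Lambda)\to H^3(M;\Lambda)=0 . \]
The first map is the adjoint of $\lambda_M$. The second is evaluation on $k_M$, up to sign. Under $N\cong N^*\cong\pi_2(M)^*$ the second map is therefore $\pm\kappa$. So $\kappa$ is onto with kernel $\pi_2(M)$. In particular $v_\eps$ is primitive, and it is isotropic since $\kappa(v)=0$.
\end{proof}

For any marked form, projectivity of $N$ gives $IN=I\otimes_\Lambda N$. Hence there is an isomorphism
\[ \delta\colon IN/IA\xrightarrow{\ \cong\ }I\otimes_\Lambda\Z=H_1(\pi;\Z),\qquad \delta(by)=\kappa(y)[b]. \]
It measures the difference between two $k$-invariants with the same image in $N_\eps$.

\subsection{The $w_2$-type}

Since $\pi$ is torsion-free, every norm can be written as
\[ \lambda(x,x)=\eps\lambda(x,x)+a+\bar a,\qquad a\in I. \]
Here $a$ is unique up to sums of elements $g-g^{-1}$, and $[g-g^{-1}]=2[g]$. So $m(x)=[a]\in H_1(\pi;\Z/2)$ is well defined. Viewing a character $\xi$ as a class in $H^1(\pi;\Z/2)$, we have
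\begin{equation}\label{eq:m1}
\xi\lambda(x,x)-\eps\lambda(x,x)\equiv4\langle\xi,m(x)\rangle\pmod 8 .
\end{equation}
Expanding the norm and using $(g-1)(g^{-1}-1)=(1-g)+(1-g^{-1})$ gives
\begin{equation}\label{eq:m2}
m(x+(g-1)y)=m(x)+\big(\eps\lambda(y,x)+\eps\lambda(y,y)\big)[g].
\end{equation}
For an even marked form, it follows that
\begin{equation}\label{eq:m3}
m(v+y)=m(v)+\delta(y)\in H_1(\pi;\Z/2)\qquad\text{for all }y\in IN.
\end{equation}

Let $X_0$ be $X$ with an open ball removed. It is homotopy equivalent to a $2$-complex, so there is a map $j\colon X_0\to M$ inducing the identity on $\pi_1$. The sphere $j|_{\partial X_0}$ is the obstruction to extending $j$ over $X$, so it represents $\pm k_M$.

\begin{lemma}\label{lem:w}
Suppose that $\wt M$ is spin, and let $v=j|_{\partial X_0}$. Then $m(v)=w_M\cap[X]$. If the marked form of $M$ is even, this holds for every representative $v$ of $k_M$.
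\end{lemma}

\begin{proof}
Fix a character $\xi$, and use a cell structure on $X$ with one $3$-cell. This cell is a cycle modulo $2$, so with twisted coefficients $\Z^\xi$ its boundary is $2s$ for a $2$-cycle $s$ in $X_0$. The class of $s$ in $X$ is the twisted Bockstein of $[X]$, whose reduction modulo $2$ is $\xi\cap[X]$. Thus $v=2j_*s$ in $H_2(M;\Z^\xi)$, and $\xi\lambda(v,v)=4\,(j_*s\cdot j_*s)$. By the Wu formula,
\[ j_*s\cdot j_*s\equiv\langle w_2(M),j_*s\rangle=\langle w_M,\xi\cap[X]\rangle=\langle\xi,w_M\cap[X]\rangle\pmod 2 . \]
Compare with \eqref{eq:m1}. The last sentence follows from \eqref{eq:m3}.
\end{proof}

\subsection{Changing the $k$-invariant by isometries}

\begin{lemma}\label{lem:u}
Let $(N,\lambda,v)$ be a marked form such that $A$ contains $H$. Then there is $u\in N$ with $\kappa(u)=1$ and $\lambda(u,f)=1$, which has norm $0$ if $N$ is even and norm $1$ if $N$ is odd.
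\end{lemma}

\begin{proof}
Write $N=N_0\oplus H$. Choose $u_0\in N_0$ with $\kappa(u_0)=1$. If $N$ is odd, we can also make $\eps\lambda(u_0,u_0)$ odd. Indeed, $\kappa$ and $x\mapsto\eps\lambda(x,x)$ give nonzero homomorphisms $N_0\to\Z/2$, so both are nonzero on some element, and we adjust this element by a member of $2N_0$. Now $\lambda(u_0,u_0)=n+a+\bar a$ with $a\in\Lambda$, where $n=0$ if $N$ is even and $n=1$ if $N$ is odd. Take $u=u_0+e-af$.
\end{proof}

\begin{prop}\label{prop:isom}
Let $(N,\lambda,v)$ and $(N,\lambda,v')$ be marked forms with the same submodule $A$, and suppose that $A$ contains $H$. If $N$ is even, suppose also that $m(v)=m(v')$. Then some isometry $T$ of $N$ satisfies $T(A)=A$ and $Tv\equiv v'\bmod IA$.
\end{prop}

\begin{proof}
The submodule $A$ determines $\kappa$ up to sign, so $v'_\eps=\pm v_\eps$. Since $-1$ is an isometry, we may assume that $v'-v\in IN$. If $N$ is even, then $\delta(v'-v)=2[g]$ for some $g\in\pi$ by \eqref{eq:m3}, and we put $b=g-g^{-1}$. If $N$ is odd, we write $\delta(v'-v)=[g]$ and put $b=g-1$.

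Take $u$ from Lemma~\ref{lem:u}. In both cases $b+\bar b+b\lambda(u,u)\bar b=0$, so
\[ T(x)=x+\lambda(x,u)\,b\,u \]
preserves $\lambda$. Its inverse is given by the same formula with $\bar b$ in place of $b$. Since $b\in I$, we have $\kappa T=\kappa$. Finally $\delta(Tv-v)=\kappa(u)^2[b]=\delta(v'-v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:han}]
The conditions are clearly necessary. For (1), use an isomorphism of $HAN_1$-types to identify the marked forms of $M$ and $M'$ with $(N,\lambda,v)$ and $(N,\lambda,v')$, having the same $A$. If $N$ is even, then the universal covers are spin, and $w_M=w_{M'}$ gives $m(v)=m(v')$ by Lemma~\ref{lem:w}. So Proposition~\ref{prop:isom} gives $Q(M)\cong Q(M')$, and Theorem~\ref{thm:main} applies. Part (2) follows from (1) and Lemma~\ref{lem:smooth}.
\end{proof}

\section{Realisation of marked forms}\label{sec:realise}

We use the following case of the connected sum decomposition theorem \cite[Theorem~10.3]{FQ}.

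\begin{enumerate}
\item[(FQ)] Let $W$ be a compact oriented $4$-manifold with torsion-free good fundamental group, and let $e',f'\in\pi_2(W)$ be a hyperbolic pair. Then $W\cong W'\#(S^2\times S^2)$, with $e',f'$ represented by the two factors.
\end{enumerate}

In any such decomposition, $\pi_2(W')$ is the orthogonal complement of $e',f'$. The collapse map induces the orthogonal projection, so this projection sends $k_W$ to $k_{W'}$.

We also recall from \cite[Section~9]{KLPT} that assembly gives an isomorphism
\[ \Z\oplus H_2(\pi;\Z/2)\cong h_4(B\pi)\xrightarrow{\ \cong\ }L_4(\pi), \]
with $\Z$ generated by $E_8$. In this section all nonsingular forms are defined on finitely generated stably free modules. The even ones represent elements of $L_4(\pi)$.

\begin{lemma}\label{lem:addeven}
Let $M$ be a closed $4$-manifold with group $\pi$, and let $E$ be an even nonsingular form. Then there is a closed $4$-manifold $M'$ with group $\pi$ such that $w_{M'}=w_M$ and $\lambda_{M'}$ is stably isometric to $\lambda_M\oplus E$.
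\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rel}, $h_4(M)\to L_4(\pi)$ is onto. So there is a $2$-connected degree one normal map $M'\to M$ whose kernel form is stably $E$. Such a map preserves Stiefel--Whitney classes, and $\lambda_{M'}$ is the sum of $\lambda_M$ and the kernel form.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $L$ be a nonsingular form. Every vector of $L_\eps$ lifts, for some $r$, to an element of $L\oplus H^{\oplus r}$ whose norm is an integer.
\end{lemma}

\begin{proof}
Let $x\in L$ be any lift. We first arrange that $m(x)=0$. If $x_\eps$ is not characteristic, then $\eps\lambda(y,x)+\eps\lambda(y,y)$ is odd for some $y$, and we use \eqref{eq:m2}.

If $x_\eps$ is characteristic, then so is $x_\xi$ for every character $\xi$, because $L_\xi$ and $L_\eps$ agree modulo $2$. These two lattices have the same signature. To see this, note that the difference of signatures defines a homomorphism $L_4(\pi)\to\Z$. It vanishes on $E_8$ and on torsion, so it is zero, and we evaluate it on the even form $L\otimes E_8$. The norm of a characteristic vector is congruent to the signature modulo $8$ \cite[II.5.2]{MH}. So $m(x)=0$ by \eqref{eq:m1}.

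We can now write $\lambda(x,x)=\eps\lambda(x,x)+a+\bar a$ with $a\in I^2$, say $a=\sum_{i=1}^r\alpha_i\bar\beta_i$ with $\alpha_i,\beta_i\in I$. The required lift is $x+\sum_i(\alpha_ie_i-\beta_if_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realise}]
By Lemma~\ref{lem:marked}, every manifold comes from a marked form. The parity condition in the theorem says that the universal cover is spin. So Theorems~\ref{thm:main} and~\ref{thm:rigid} give the upper bounds on the number of homeomorphism classes.

Let $(N,\lambda,v)$ be a marked form. It suffices to find $M$ with $\lambda_M$ stably isometric to $\lambda|_A$, and with $w_M\cap[X]=m(v)$ if $N$ is even. For after stabilising, Lemma~\ref{lem:w} and Proposition~\ref{prop:isom} provide an isometry that takes $k_M$ to $[v]$, and then (FQ) removes the added hyperbolic planes without changing $\ks$. We may therefore stabilise $N$ freely. Take $u$ as in Lemma~\ref{lem:u}.

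Suppose that $N$ is even. Since $\lambda(u,v)\in1+I$ and $\lambda(u,f)=1$, we can add an element of $If$ to $v$ to get $v_1$ with $\lambda(u,v_1)=1$. Write $\lambda(v_1,v_1)=b+\bar b$ with $b\in I$. Then $u$ and $v_1-bu$ form a hyperbolic pair, and $(v_1-bu)_\eps=v_\eps$. Hence $\lambda|_A\cong\lambda_0\oplus E$, where the orthogonal complement $E$ is even and nonsingular. The form $\lambda_0$ is realised with every $w\in H^2(\pi;\Z/2)$ \cite[Lemma~9.3]{KLPT}, so Lemma~\ref{lem:addeven} finishes this case.

Suppose that $N$ is odd. The vector $u_\eps-v_\eps$ is orthogonal to $u_\eps$ and has norm $-1$. By Lemma~\ref{lem:lift}, it stably lifts to some $u'\in u^\perp$ of norm $-1$. The elements $u$ and $u-u'$ have Gram matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, and $(u-u')_\eps=v_\eps$. Hence $\lambda|_A$ is stably $\lambda_1\oplus E$ with $E$ nonsingular. The form $\lambda_1$ is realised \cite[Section~7.2]{KLPT}, so Lemma~\ref{lem:addeven} applies if $E$ is even.

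The case that $E$ is odd is exactly the case in which $\eps\lambda(x,x)$ is odd for some $x\in A$. Choose a diagonal form $D$ with entries $\pm1$ such that $(E\oplus D)_\eps$ has a characteristic vector of norm $1$. By Lemma~\ref{lem:lift}, $E\oplus D$ is stably $\langle1\rangle\oplus E'$ with $E'$ even. On the other hand, $E\oplus H$ contains an element of norm $1$, as in Lemma~\ref{lem:u}, and $\langle1\rangle\oplus\langle1\rangle\oplus\langle-1\rangle\cong\langle1\rangle\oplus H$. So $E$ is stably isometric to $E\oplus D\oplus-D$, and hence to $\langle1\rangle\oplus-D\oplus E'$. Realise $\lambda_1\oplus E'$ by Lemma~\ref{lem:addeven}, and add copies of $\CP^2$ and $\overline{\CP}^2$. Replacing one $\CP^2$ by $*\CP^2$ gives the other value of $\ks$.
\end{proof}

\section{Examples distinguished by their $k$-invariants}\label{sec:examples}

To prove Theorem~\ref{thm:examples} we construct a marked form with very few isometries. It is a sum of two rank one forms, induced from Klein bottle subgroups that generate a free product.

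\subsection{A form over the Klein bottle group}

Let $K=\langle x,t\mid txt^{-1}=x^{-1}\rangle$ and $R=\Z K$, with augmentation ideal $IK$. The ring $R$ is a Noetherian domain. The module in the next lemma is modelled on the stably free ideals of Artamonov \cite{Art} and Stafford \cite{Sta}. The polynomial $x^3-x-1$ was used for such ideals in \cite{HM}.

\begin{lemma}\label{lem:P}
Let $L=Rn\oplus H$, where $n$ has norm $1$. There is a hyperbolic pair $e',f'\in L$, congruent to $e,f$ modulo $IK\cdot L$, whose orthogonal complement $P$ has no nonzero element with norm in $\Z$.
\end{lemma}

\begin{proof}
Let $S=\Z[x^{\pm1}]$ and $r=x^3-x-1$. We have $r+x^3\bar r=-x(x+1)$ and $r(-1)=-1$. So $d_1\bar r+d_2r=1$ for some $d_1,d_2\in S$. The element $-1-r\bar r$ is symmetric with even augmentation, so it equals $s+\bar s$ for some $s\in S$. Then $a_0=sd_1+\bar s\bar d_2$ and $b_0=\bar a_0+\bar r$ satisfy
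\begin{equation}\label{eq:a0}
a_0\bar r+rb_0=-1 .
\end{equation}
Put $\tau=t-t^{-1}$, $a=a_0+\tau$ and $b=\bar a+\bar r=b_0-\tau$. Since $\tau\bar r=r\tau$, we also have
\begin{equation}\label{eq:a}
a\bar r+rb=-1 .
\end{equation}

Consider the form $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ on $Rl_1\oplus Rl_2$. By \eqref{eq:a}, the element $z=al_1+rl_2$ has norm $-1$. So $P=z^\perp$ is nonsingular, and $P_\eps\cong\langle1\rangle$. Explicitly, $P$ consists of the elements $\alpha l_1+\beta l_2$ with $\alpha\bar r+\beta b=0$. Thus $P$ is isomorphic to the left ideal
\[ J=\{\beta\in R\mid\beta b\in R\bar r\}. \]
We indicate tensoring with $\Q$ by a subscript.

\begin{claim}
The module $J_\Q$ is not cyclic.
\end{claim}

Suppose that $J_\Q=R_\Q\beta$. The element $r\bar r$ is central, so it lies in $J$. In $R_\Q=\bigoplus_iS_\Q t^i$, factors of a nonzero homogeneous element are homogeneous. Hence we may assume that $\beta\in S_\Q$. Now $\beta b=\beta b_0-\beta t+\beta t^{-1}$ lies in $R_\Q\bar r$. The coefficient of $t$ shows that $r$ divides $\beta$. The constant coefficient and \eqref{eq:a0} show that $\bar r$ divides $\beta$. Therefore $J_\Q=R_\Q r\bar r$. By \eqref{eq:a}, right multiplication by $b$ induces an isomorphism $R/J\cong R/R\bar r$. But $R_\Q/R_\Q r\bar r$ and $R_\Q/R_\Q\bar r$ have ranks $6$ and $3$ over $\Q[t^{\pm1}]$. This contradiction proves the claim.

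Suppose that $0\neq y\in P$ has norm in $\Z$. By the Ore condition, each $y'\in P_\Q$ satisfies an equation $\alpha'y'=\alpha y$ with $\alpha'\neq0$. If the norm of $y$ is zero, it follows that $y$ is orthogonal to all of $P$, contradicting nonsingularity. If the norm is nonzero, then $P_\Q=R_\Q y\oplus y^\perp$, and the same equation shows that $y^\perp=0$. This contradicts the claim.

Finally, let $L=Rl_1\oplus Rl_2\oplus Rl_3$, where $l_3$ has norm $1$ and is orthogonal to $l_1,l_2$. Choose $y\in P$ with norm of the form $1+\gamma+\bar\gamma$. Then
\[ e'=z+l_3,\qquad f'=l_3+y-(1+\gamma)e' \]
is a hyperbolic pair. Its orthogonal complement is isometric to $(e')^\perp/Re'\cong P$. Now $L=R\otimes L_\eps$, and $L_\eps$ has a basis $n,e'_\eps,f'_\eps$ with $n$ of norm $1$ and orthogonal to the other two vectors. This basis identifies $L$ with $Rn\oplus H$ as required.
\end{proof}

\subsection{The fundamental group}

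Let $Y$ be the orientable twisted interval bundle over the Klein bottle. Let $K_1,K_2$ be copies of $K=\pi_1(Y)$, and put $\Gamma=K_1*K_2*\langle\zeta\rangle$. We use surgery on a null homotopic knot, as in \cite{BW}.

\begin{lemma}\label{lem:group}
There is a closed oriented aspherical $3$-manifold $X$ with disjoint submanifolds $Y_1,Y_2\cong Y$, and a surjection $\rho\colon\pi\to\Gamma$ that restricts to the identity from $\pi_1(Y_i)=K_i$ to the factor $K_i$, with the following property. Let $\psi\colon\pi\to\langle\zeta\rangle$ be $\rho$ followed by the projection. Then $\Out(\pi)$ has a finite index subgroup $\mathcal O$ whose elements are represented by automorphisms $\theta$ with $\theta(K_i)=K_i$ and $\psi\theta=\psi$.
\end{lemma}

\begin{proof}
Let $DY=Y\cup(T^2\times[0,1])\cup Y$ be the double of $Y$. Form $X'=DY\#DY\#(S^1\times S^2)$, taking the sums away from the four copies of $Y$. Folding the doubles gives a surjection $\pi_1(X')\to\Gamma$. Let $Z'\subset X'$ be the complement of the interiors of the four copies of $Y$.

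By Myers \cite[Theorem~1.1]{My}, $Z'$ contains a null homotopic knot with hyperbolic exterior. By Thurston's Dehn surgery theorem, some surgery on this knot gives a hyperbolic manifold $Z$. Glue the four copies of $Y$ back to $Z$ to obtain $X$. This is a union of aspherical pieces along incompressible tori, so it is aspherical.

The peripheral subgroup of the knot maps trivially to $\pi_1(Z')$. Hence the surjection from the group of the knot exterior to $\pi_1(Z')$ factors through $\pi_1(Z)$. It extends to a surjection $\pi\to\pi_1(X')$, which defines $\rho$. Take $Y_i$ in the $i$th copy of $DY$. We can join it to a basepoint in $Z$ by an arc in $Z$ so that $\rho$ is the identity on $K_i$.

By Waldhausen \cite{Wald}, every outer automorphism of $\pi$ is induced by a homeomorphism of $X$. By uniqueness of the JSJ decomposition, this homeomorphism may be taken to preserve $Z$. The mapping class group of $Z$ is finite, by Mostow--Prasad rigidity and \cite{Wald}. So the homeomorphisms that are the identity on $Z$ give a finite index subgroup $\mathcal O\le\Out(\pi)$. They fix $\pi_1(Z)$ and preserve each of the four Klein bottle groups, on which $\psi$ is trivial. These five subgroups generate $\pi$, so $\psi$ is preserved.
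\end{proof}

\subsection{The $4$-manifolds}

Choose a point $p_i$ in the interior of $Y_i$. Let $n_i\in\wt X$ be a lift of $p_i$ to the component of the preimage of $Y_i$ that is preserved by $K_i$. For $g\in\pi$, choose an embedded arc $\gamma\subset X$ that lifts to an arc from $n_2$ to $gn_1$.

Consider the principal circle bundle over $X\setminus\{p_1,p_2\}$ whose Euler class is Poincar\'e dual to $\gamma$. Over small spheres around $p_1$ and $p_2$ it is the Hopf bundle, with opposite signs. Coning off gives a closed smooth $4$-manifold $M_g$ with a circle action that is free away from two fixed points. The orbit map $q\colon M_g\to X$ is an isomorphism on $\pi_1$. Near each fixed point the action is scalar multiplication on $\mathbb C^2$. Orient $M_g$ by the complex orientation at $p_1$; it then has the opposite orientation at $p_2$. Put $W_i=q^{-1}(Y_i)$.

\begin{lemma}\label{lem:Mg}
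The manifold $M_g$ is spin, and its marked form is
\[ \big(\Lambda n_1\oplus\Lambda n_2,\ \langle1\rangle\oplus\langle-1\rangle,\ \pm(gn_1-n_2)\big). \]
Moreover $\pi_1(W_i)=K_i$ and $\pi_2(W_i)=IK_i\cdot n_i$, with the restricted form.
\end{lemma}

\begin{proof}
Let $\mathcal P\subset\wt X$ be the preimage of $\{p_1,p_2\}$. Since $\wt X$ is contractible, the Smith--Gysin sequence \cite[III.10]{Br} gives
\[ H_2(\wt M_g)\cong H_1(\wt X,\mathcal P)\cong\wt H_0(\mathcal P)=\{r_1n_1+r_2n_2\mid\eps(r_1)+\eps(r_2)=0\}. \]
Here an arc between points of $\mathcal P$ corresponds to the sphere lying over it. Generic arcs meet only at their endpoints. There the spheres meet like distinct complex lines, with sign determined by the directions of the arcs and the orientation at the fixed point. So the intersection form is the restriction of $\langle1\rangle\oplus\langle-1\rangle$. The same argument applies to $W_i$, since $\wt Y$ is contractible.

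Let $B$ be a ball neighbourhood of $\gamma$. The bundle has a section $j$ over the complement of the interior of $B$. The sphere $v=j|_{\partial B}$ represents $\pm k_{M_g}$ and lies in $q^{-1}(B)$. By the same computation, $\pi_2(q^{-1}(B))$ is generated by the sphere over $\gamma$. So $v$ is an integer multiple of $gn_1-n_2$, and the multiple is $\pm1$ because $v_\eps$ is primitive. The form $\eps\lambda$ vanishes on $\pi_2(M_g)$, so $\wt M_g$ is spin. Since $v$ has norm zero, $M_g$ is spin by Lemma~\ref{lem:w}.
\end{proof}

We have $\pi_2(W_1\#(S^2\times S^2))=IK\cdot n\oplus H\subset L$, and this submodule contains the pair $e',f'$ of Lemma~\ref{lem:P}. The same holds for $W_2$ with $-L$ in place of $L$, using $-H\cong H$. The group $K$ is good, so (FQ) splits off these pairs:
\[ W_i\#(S^2\times S^2)\cong W_i'\#(S^2\times S^2). \]
Define $M'_g$ by replacing $W_i$ with $W_i'$ in $M_g$, for $i=1,2$. It is stably homeomorphic to $M_g$, so it is spin and has $\ks=0$.

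Let $P_1=P$ and $P_2=-P$, as forms over $\Z K_1$ and $\Z K_2$. Let $u_i\in P_i$ be the orthogonal projection of $n_i$. By the remarks after (FQ), the marked form of $M'_g$ is given by
\[ N=(\Lambda\otimes_{\Z K_1}P_1)\oplus(\Lambda\otimes_{\Z K_2}P_2),\qquad v_g=\pm(gu_1-u_2). \]
Since $u_i\equiv n_i$ modulo $IK_i\cdot L$, the elements $u_1,u_2$ give a basis of $N_\eps$. The submodule $A=\pi_2(M'_g)$ is the kernel of the map $\kappa\colon N\to\Z$ with $\kappa(u_1)=\kappa(u_2)=1$. None of $N$, $\lambda$ and $A$ depends on $g$, so all the $M'_g$ have the same $HAN_1$-type.

\subsection{Distinguishing the homotopy types}

Let $N_\Gamma=\Z\Gamma\otimes_\rho N$. It is the sum of the forms $\Z\Gamma\otimes_{\Z K_j}P_j$ for $j=1,2$.

\begin{lemma}\label{lem:length}
If $y\in N_\Gamma$ has norm in $\Z K_i$, then $y\in P_i$.
\end{lemma}

\begin{proof}
Suppose that $y\neq0$. Write $y=\sum_{j}\sum_{g}g\,y_{j,g}$ with $y_{j,g}\in P_j$, where $g$ runs over the reduced words of the free product $\Gamma$ that do not end in a syllable from $K_j$. Then
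\[ \lambda(y,y)=\sum_j\sum_{g,h}g\,\lambda(y_{j,g},y_{j,h})\,h^{-1}. \]
Let $\ell$ be the greatest syllable length of a word $g$ for which some $y_{j,g}$ is nonzero. A group element of length $2\ell+1$ can occur in this sum only as a reduced word $gkh^{-1}$, with $g,h$ of length $\ell$ and $1\neq k\in K_j$. Such a word determines $j$, $g$, $k$ and $h$, so these terms do not cancel.

Let $y_{j,g}\neq0$ with $g$ of length $\ell$. By Lemma~\ref{lem:P}, its norm involves some $k\neq1$. Hence $gkg^{-1}$ occurs in $\lambda(y,y)$. Since $\lambda(y,y)\in\Z K_i$, this forces $\ell=0$ and $j=i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
For each integer $l\geq0$ choose $g_l\in\pi$ with $\psi(g_l)=\zeta^l$, and write $M(l)=M'_{g_l}$.

\begin{claim}
If a homotopy equivalence $M(l)\to M(l')$, of either degree, induces an element of $\mathcal O$, then $l=l'$.
\end{claim}

We may assume that it induces an automorphism $\theta$ as in Lemma~\ref{lem:group}. The map on $\pi_2$ extends to a $\theta$-semilinear bijection $T\colon N\to N$ with
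\[ T(A)=A,\qquad\lambda(Tx,Ty)=\pm\theta\lambda(x,y),\qquad Tv_{g_l}\equiv\pm v_{g_{l'}}\bmod IA . \]
The norm of $Tu_i$ lies in $\theta(\Z K_i)=\Z K_i$. By Lemma~\ref{lem:length}, the image of $Tu_i$ in $N_\Gamma$ lies in $P_i$.

Define $d\colon N\to\Z[\zeta^{\pm1}]$ by $d(r\otimes y)=\psi(r)\kappa(y)$ for $r\in\Lambda$ and $y\in P_i$. This map factors through $N_\Gamma$, takes each $P_i$ into $\Z$, and satisfies $\eps d=\kappa$. Therefore $d(Tu_i)=\kappa(Tu_i)$. Since $T$ acts on $N/A=\Z$ by a sign, we have $d(Tu_1)=d(Tu_2)=\pm1$. Also $d(A)\subset(\zeta-1)$, so $d(IA)\subset(\zeta-1)^2$. Applying $d$ to the congruence above, and using $\psi\theta=\psi$, we get
\[ \zeta^l-1\equiv\pm(\zeta^{l'}-1)\mod(\zeta-1)^2 . \]
Thus $l=\pm l'$, which proves the claim.

Now suppose that homotopy equivalences from $M(l_0)$ to $M(l)$ and to $M(l')$ induce elements of the same right coset of $\mathcal O$. Composing one with the inverse of the other, the claim gives $l=l'$. So each homotopy type contains at most $[\Out(\pi):\mathcal O]$ of the manifolds $M(l)$. Hence infinitely many of them are pairwise not homotopy equivalent.
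\end{proof}

\end{document}
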